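# A short real-variable proof of Jaffard's theorem on Riemann's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pointwise Hölder exponent of Riemann's function at every real point. Earlier proofs of the sharp regularity at irrational points estimate the theta function in the upper half-plane, then return to the real line by a wavelet Tauberian theorem or a contour integral. We show that both steps are unnecessary. It suffices to subtract two instances of the classical expansion at one suitably chosen rational. We prove that expansion too, without Gauss's evaluation of the Gauss sums.

## 1. Introduction

### The theorem

Write $e(t)=e^{2\pi i t}$ and
$$\phi(x)=\sum_{n\ge1}\frac{e(n^2x)}{2\pi i n^2}\qquad(x\in\mathbb R).$$
Riemann's function is $\sum_{n\ge1} n^{-2}\sin(\pi n^2x)=2\pi\operatorname{Re}\phi(x/2)$.

For $\beta>0$, we write $u\in C^\beta(x)$ if $u(x+h)=P(h)+O(|h|^\beta)$ as $h\to0$, for some polynomial $P$. The Hölder exponent $\alpha_u(x)$ is the supremum of these $\beta$.

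Fractions $p/q$ are always reduced, with $q\ge1$. Call $p/q$ **singular** if $q\not\equiv2\pmod4$. The continued fraction convergents $r_n=p_n/q_n$ of an irrational $x$ satisfy
$$1=q_0\le q_1<q_2<\cdots,\qquad |p_nq_{n+1}-p_{n+1}q_n|=1,\qquad |x-r_n|<\frac1{q_nq_{n+1}}.\tag{1}$$
In particular, infinitely many $q_n$ are odd. For $q_n>1$ define $\tau_n$ by $|x-r_n|=q_n^{-\tau_n}$, and put
$$\tau(x)=\limsup_{r_n\text{ singular}}\tau_n\in[2,\infty],\qquad \kappa_s(x)=\inf_{r_n\text{ singular}}q_n|x-r_n|^s .$$

**Theorem 1.** *Let $u=\phi$, or $u=\operatorname{Re}(c\phi)$ with $|c|=1$. This includes $\operatorname{Re}\phi$ and $\operatorname{Im}\phi$.*

*(a) If $x$ is irrational, then $\displaystyle\alpha_u(x)=\frac12+\frac1{2\tau(x)}$.*

*(b) If $x$ is rational, then $\alpha_u(x)=1/2$ if $x$ is singular, and $\alpha_u(x)=3/2$ otherwise.*

*(c) If $x$ is irrational and $s\ge0$, then $u\in C^{(1+s)/2}(x)$ if and only if $\kappa_s(x)>0$.*

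Part (a) is Jaffard's theorem, the main theorem of Broucke and Vindas [BV, Theorem 4.1]. Part (b) contains [BV, Corollary 3.3]. Part (c), which is not in [BV], refines (a) by deciding when the exponent is attained.

### Earlier proofs

Hardy [H] and Gerver [G] determined where Riemann's function is differentiable. Smith [S] and Itatsu [I] found its expansion at rationals. Duistermaat [D] made the error term uniform in the denominator and deduced the inequality $\le$ in (a). Jaffard [J] proved the inequality $\ge$, using wavelets and the theta modular group.

The simplest complete proof that I know of is that of Broucke and Vindas [BV]. They obtain Jaffard's bounds for the theta function $\theta$ from Poisson summation, and replace the wavelet argument by Cauchy's theorem.

Chamizo and Ubis [CU, proof of Theorem 2.3] derive a lower bound for the exponent directly from the expansion at rationals; see also [BENV2, §4.2]. Their bound is $\frac12+\frac1{2\mu(x)}$, where $\mu(x)=\limsup\tau_n$ is taken over *all* convergents. This gives the spectrum of singularities, but it is not sharp when $\mu(x)>\tau(x)$.

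### What is new

The new step is Lemma 3. To estimate $\phi(x+h)-\phi(x)$, the argument of [CU] expands at the first convergent within distance $|h|$ of $x$. Its denominator can be very large, which spoils the error term.

We expand instead at the last convergent with denominator at most $|h|^{-1/2}$, even though it may be much farther from $x$ than $x+h$ is. The error is then always $O(|h|^{3/4})$, which is harmless because the exponent in (a) never exceeds $3/4$. What remains is an explicit difference of two square roots, and its coefficient vanishes unless the convergent is singular. This choice of denominator is the familiar one from the circle method; compare [FJK] for theta sums.

| Step | In [BV] | Here |
|---|---|---|
| Regularity at irrationals | Bounds for $\theta$ near $x$ by a case analysis on two convergents, then Cauchy's theorem and three integrals | One subtraction |
| Gauss sums | Gauss's evaluation, and a reduction of the generalized sums to it | Only their modulus, found by squaring |
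| Expansion at rationals | A transformation formula for $\theta$, integrated up to the boundary | Poisson summation of the increment |
| Real and imaginary parts | A table of phases modulo 4 | $A$ and $iA$ are perpendicular |

Lemma 2 is known, and applying Poisson summation directly to the increment follows [S] and [CU]. Lemma 4 is Duistermaat's argument, arranged so that one inequality gives all the upper bounds for the exponent.

The whole proof is in Sections 2–5. Section 6 is a further application. The extension to general modular forms in [BV, §5] is a separate theorem of Pastor and is not treated here.

### Tools

Besides (1), we use two textbook formulas, both also used in [BV]. Let $\hat g(\xi)=\int_{\mathbb R} g(t)e(-\xi t)\,dt$.

* For $\operatorname{Re}w>0$, the Fourier transform of $e^{-\pi wt^2}$ is $w^{-1/2}e^{-\pi\xi^2/w}$, with the principal root.
* If $g$ is continuous and both $g(t)$ and $\hat g(t)$ are $O((1+|t|)^{-2})$, then Poisson's formula [SW, Ch. VII, Cor. 2.6] gives
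$$\sum_{n\equiv j\ (\mathrm{mod}\ q)}g(n)=\frac1q\sum_{m\in\mathbb Z}e(mj/q)\,\hat g(m/q).$$

Throughout,
$$F(x)=x+2\phi(x),\qquad\text{and}\qquad\sqrt h=i\sqrt{|h|}\ \text{ for }h<0 .$$

## 2. The expansion at a rational

**Lemma 2.** *For every $r=p/q$ there is $A_r\in\mathbb C$ such that*
$$\bigl|F(r+h)-F(r)-A_r\sqrt h\,\bigr|\le5\,(q|h|)^{3/2}\qquad\text{for all }h\in\mathbb R.\tag{2}$$
*If $r$ is singular, then $2/q\le|A_r|^2\le4/q$. Otherwise $A_r=0$.*

*Proof.* Fix $h$ and let
$$g(t)=\int_0^he(t^2y)\,dy .$$
This function is continuous, $g(0)=h$, and $g(t)=(e(t^2h)-1)/(2\pi it^2)$ for $t\ne0$.

By Fubini's theorem, for $\varepsilon>0$ the Fourier transform of $e^{-\pi\varepsilon t^2}g(t)$ is $\int_0^hw^{-1/2}e^{-\pi\xi^2/w}\,dy$, where $w=\varepsilon-2iy$. The integrand has modulus at most $|2y|^{-1/2}$. Letting $\varepsilon\to0$, dominated convergence gives
$$\hat g(\xi)=\frac{1+i}2\int_0^hE(y)\,\frac{dy}{\sqrt y},\qquad E(y)=e\Bigl(-\frac{\xi^2}{4y}\Bigr).$$
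Thus $\hat g(0)=(1+i)\sqrt h$. For $\xi\neq0$ we have $E=2y^2E'/(\pi i\xi^2)$, so one integration by parts gives
$$|\hat g(\xi)|=\frac{\sqrt2}{\pi\xi^2}\,\Bigl|\,h\sqrt h\,E(h)-\frac32\int_0^h\sqrt y\,E(y)\,dy\Bigr|\le\frac{|h|^{3/2}}{\xi^2}.$$
Poisson's formula therefore applies, and
$$F(r+h)-F(r)=\sum_{n\in\mathbb Z}e\Bigl(\frac{pn^2}q\Bigr)g(n)=\frac1q\sum_{m\in\mathbb Z}G_m\,\hat g\Bigl(\frac mq\Bigr),\qquad G_m=\sum_{j\bmod q}e\Bigl(\frac{pj^2+mj}q\Bigr).\tag{3}$$
Expanding the square, with $k$ the difference of the two indices,
$$|G_m|^2=\sum_{k\bmod q}e\Bigl(\frac{pk^2+mk}q\Bigr)\sum_{j\bmod q}e\Bigl(\frac{2pkj}q\Bigr)=\begin{cases}q,&q\text{ odd},\\ q\bigl(1+(-1)^{m+q/2}\bigr),&q\text{ even}.\end{cases}\tag{4}$$
Indeed, the inner sum vanishes unless $q\mid2k$, and $p$ is odd when $q$ is even.

The term $m=0$ of (3) is $A_r\sqrt h$ with $A_r=(1+i)G_0/q$, and (4) gives the claims about $A_r$. The other terms contribute at most
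$$\frac{\sqrt{2q}}q\sum_{m\ne0}\frac{q^2|h|^{3/2}}{m^2}=\frac{\sqrt2\,\pi^2}3\,(q|h|)^{3/2}\le5\,(q|h|)^{3/2}.\qquad\square$$

From now on we use nothing about $F$ except Lemma 2 and continuity.

## 3. Regularity

**Lemma 3.** *If $x$ is irrational, $0\le s\le\frac12$ and $\kappa_s(x)>0$, then $F\in C^{(1+s)/2}(x)$.*

*Proof.* Let $0<|h|\le1$ and choose $n$ with $q_n\le|h|^{-1/2}<q_{n+1}$. Write $r=r_n$, $q=q_n$ and $\delta=x-r$. Then $q|h|\le|h|^{1/2}$, and (1) gives $q|\delta|<1/q_{n+1}<|h|^{1/2}$.

Apply (2) with the increments $\delta+h$ and $\delta$, and subtract:
$$\Bigl|F(x+h)-F(x)-A_r\bigl(\sqrt{\delta+h}-\sqrt\delta\,\bigr)\Bigr|\le20\,|h|^{3/4}.\tag{5}$$

If $r$ is not singular, then $A_r=0$. Suppose that $r$ is singular. Both square roots lie in the closed first quadrant, so
$$\bigl|\sqrt{\delta+h}+\sqrt\delta\,\bigr|^2\ge|\delta+h|+|\delta|\ge\max(|\delta|,|h|)\ge|\delta|^s|h|^{1-s}.$$
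Hence
$$\bigl|A_r\bigl(\sqrt{\delta+h}-\sqrt\delta\,\bigr)\bigr|=\frac{|A_r|\,|h|}{\bigl|\sqrt{\delta+h}+\sqrt\delta\,\bigr|}\le\frac{2|h|^{(1+s)/2}}{\sqrt{q|\delta|^s}}\le\frac{2|h|^{(1+s)/2}}{\sqrt{\kappa_s(x)}}.$$
Since $(1+s)/2\le3/4$, in both cases
$$|F(x+h)-F(x)|\le\bigl(20+2\kappa_s(x)^{-1/2}\bigr)|h|^{(1+s)/2}.\qquad\square$$

## 4. Irregularity

**Lemma 4.** *Let $x\in\mathbb R$ and $|c|=1$, and suppose that $v=\operatorname{Re}(cF)$ lies in $C^\beta(x)$. Then there is a constant $C$ such that*
$$\sqrt{t/q}\le C\,(|x-r|+t)^\beta\tag{6}$$
*for all singular $r=p/q$ with $|x-r|\le1$ and all $0<t\le q^{-2}$.*

*Proof.* Since $v$ is continuous, there are a polynomial $P$ and a constant $K\ge1$ such that $|v(x+y)-P(y)|\le K|y|^\beta$ and $|P'(y)|\le K$ for $|y|\le2$. So for $0<h\le1$ and both signs,
$$|v(r\pm h)-v(r)|\le Kh+2K(|x-r|+h)^\beta .$$

By (2), the main terms of these two increments are $\operatorname{Re}(cA_r)\sqrt h$ and $\operatorname{Re}(icA_r)\sqrt h$. Their squares add up to $|A_r|^2h\ge2h/q$. So for at least one sign,
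$$|v(r\pm h)-v(r)|\ge\sqrt{h/q}-5(qh)^{3/2}.$$
Together these give
$$\sqrt{h/q}\,\bigl(1-5q^2h-K\sqrt{qh}\,\bigr)\le2K(|x-r|+h)^\beta .$$
Take $h=t/(25K^2)$. The bracket on the left is at least $3/5$, and (6) follows with $C=17K^2$. $\square$

## 5. Proof of Theorem 1

Adding a polynomial does not affect membership in $C^\beta(x)$, so we may replace $\phi$ by $F$. If $F\in C^\beta(x)$, then every $\operatorname{Re}(cF)$ lies in $C^\beta(x)$. Hence Lemmas 3 and 4 apply to each $u$ in the theorem.

**Part (c).** Since $q_n|x-r_n|^s=q_n^{1-s\tau_n}$ for $q_n>1$, we have
$$\kappa_s(x)>0\ \text{ if } s=0\text{ or }0<s<1/\tau(x),\qquad\kappa_s(x)=0\ \text{ if }s>1/\tau(x).\tag{7}$$
If $\kappa_s(x)>0$, then $s\le1/\tau(x)\le\frac12$, and Lemma 3 gives $u\in C^{(1+s)/2}(x)$.

Conversely, let $u\in C^{(1+s)/2}(x)$. Apply (6) to a singular convergent $r_n$, with $t=|x-r_n|\le q_n^{-2}$. Squaring gives $q_nt^s\ge2^{-1-s}C^{-2}$, so $\kappa_s(x)>0$.

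**Part (a)** follows from (c) and (7), including when $\tau(x)=\infty$.

**Part (b).** Let $x=a/b$. By (2), $u\in C^{1/2}(x)$, and $u\in C^{3/2}(x)$ if $x$ is not singular. Now suppose $u\in C^\beta(x)$.

If $x$ is singular, take $r=x$ and let $t\to0$ in (6). This gives $\beta\le\frac12$.

Otherwise $b$ is even. The equation $pb-qa=1$ has solutions with $q$ arbitrarily large. For these, $q$ is odd and $|x-p/q|=1/(bq)$. Taking $t=q^{-2}$ in (6) gives $q^{-3/2}\le C(2/q)^\beta$, so $\beta\le\frac32$. $\square$

## 6. A further application

This section is not needed for Theorem 1. Banica, Eceizabarrena, Nahmod and Vega found the spectrum of singularities of
$$R_\lambda(x)=\sum_{n\ne0}\frac{e(n^2x+n\lambda)}{n^2}$$
for rational $\lambda$. They left open the exponent at individual points [BENV1, Remark 1.2(b)]. The proof above determines it.

Call $p/q$ **$\lambda$-singular** if $q\lambda\in\mathbb Z$ and, in case $q$ is even, $q\lambda+q/2$ is even. Define $\tau_\lambda(x)$ like $\tau(x)$, using the $\lambda$-singular convergents. If there are only finitely many of these, put $\tau_\lambda(x)=2$.

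**Theorem 5.** *Let $\lambda\in\mathbb Q$. The Hölder exponent of $R_\lambda$ is $\frac12+\frac1{2\tau_\lambda(x)}$ at an irrational $x$. It is $\frac12$ at the $\lambda$-singular rationals and $\frac32$ at all other rationals.*

*Proof.* Let $N$ be four times the denominator of $\lambda$. Replace $F$ by $x+R_\lambda(x)/(2\pi i)$. Applying Poisson's formula to $e(\lambda t)g(t)$ gives (3) with $\hat g((m-q\lambda)/q)$ in place of $\hat g(m/q)$.

The main term is now the one with $m=q\lambda$. By (4), it is present and nonzero exactly when $r$ is $\lambda$-singular. The other numbers $m-q\lambda$ are distinct nonzero multiples of $1/N$. So Lemma 2 holds with "$\lambda$-singular" for "singular" and $5N^2$ for $5$. Lemmas 3 and 4 follow as before, with $20N^2$ in (5) and with $h=t/(25K^2N^2)$ in the proof of (6). An empty infimum is $+\infty$.

The arguments of Section 5 now give all the lower bounds for the exponent. They also give the upper bounds at $\lambda$-singular rationals, and at irrationals with infinitely many $\lambda$-singular convergents. It remains to show that $R_\lambda\in C^\beta(x)$ forces $\beta\le\frac34$ for irrational $x$ and $\beta\le\frac32$ for rational $x$.

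Let $|pq'-p'q|=1$ with $1\le q\le q'$. There are coprime $k,l\ge1$ with $N\mid kq+lq'$, for instance $k=q'$ and $l=q(Nq'-1)$. Whether a given pair $(k,l)$ works depends only on $q$ and $q'$ modulo $N$. So we may take $k,l\le M$, where $M$ depends only on $N$. Put
$$Q=kq+lq',\qquad r=\frac{kp+lp'}{Q}.$$
This fraction is reduced, it is $\lambda$-singular because $N\mid Q$, and $q'<Q\le2Mq'$.

* If $x$ is irrational, let $p/q$ and $p'/q'$ be consecutive convergents. By (1), $|x-r|\le2M/(q'Q)\le4M^2/Q^2$.
* If $x$ is rational, let $p/q=x$. Then $|x-r|=l/(qQ)\le M/Q$.

In both cases $q'$ can be arbitrarily large. Taking $t=Q^{-2}$ in (6) gives $\beta\le\frac34$ in the first case and $\beta\le\frac32$ in the second. $\square$
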